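\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\uhr}{\upharpoonright}
\newcommand{\wt}{\operatorname{wt}}

\title{The number of $K$-trivial reals with a given constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a number $b$, how many reals $x$ satisfy $K(x\uhr n)\leq K(n)+b$ for
all $n$? This number $G(b)$ is known to lie between $2^b/b^2$ and $2^b$, up to
constant factors. Downey, Miller and Yu asked how hard it is to compute.
Writing $K'$ for prefix-free complexity relative to the halting problem, we
prove the following.
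\begin{enumerate}
\item $G(b)$ is within a constant factor of $2^{b-K'(b)}$.
\item So is the number of reals that are low for $K$ with constant $b$, and so
is the number of reals that are trivial for plain complexity with constant $b$.
\item So is the number of c.e.\ Turing degrees that contain a $K$-trivial real
with constant $b$.
\item For every choice of the universal machine, $G$ has Turing degree
$\mathbf 0''$. The same holds for the function counting the low for $K$ reals.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

How many reals come within $b$ bits of the least possible complexity at every
length? Let $K$ be prefix-free complexity. A description of the first $n$ bits
of a real is also a description of $n$, so the least possible complexity is
$K(n)+O(1)$. A real $x\in2^\omega$ is \emph{$K$-trivial with constant $b$} if
\[
K(x\uhr n)\leq K(n)+b\quad\text{for all }n .
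\]
We write $G(b)$ for the number of such reals. Chaitin showed that $G(b)$ is
finite, and Solovay showed that a $K$-trivial real can be noncomputable. It can
even be noncomputable and c.e.\ \cite{DHNS03}.

Two related notions have counting functions of their own. A real $x$ is
\emph{low for $K$ with constant $b$} if
\[
K(\sigma)\leq K^x(\sigma)+b\quad\text{for all strings }\sigma .
\]
Let $L(b)$ be the number of such reals. By a theorem of Hirschfeldt and Nies
\cite{Nies05}, a real is low for $K$ with some constant exactly when it is
$K$-trivial with some constant. The theorem does not preserve the constant, so
it does not bound $L(b)$ from below in terms of $G(b)$. Finally, let $G_C(b)$ be
the number of reals with $C(x\uhr n)\leq C(n)+b$ for all $n$, where $C$ is plain
complexity. All these reals are computable \cite{Chaitin76}.

Zambella \cite{Zambella90} proved $G(b)=O(2^b)$. Downey, Miller and Yu (see
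\cite[Chapter~11]{DH10}) proved
\[
2^b/b^2=O(G(b))\qquad\text{and}\qquad\sum_b G(b)2^{-b}<\infty ,
\]
and asked about the computational complexity of $G$; see also
\cite[Problem~5.2.16]{Nies09}. Barmpalias and Sterkenburg \cite{BS11} showed that
$G$ and $L$ are computable from $\emptyset''$ and not from $\emptyset'$. This
fixes their arithmetical level but not their Turing degree. To our knowledge it
has not been decided whether $G$ computes even $\emptyset'$, and the order of
growth of $G$ has not been determined.

\begin{question}\label{ques}
What is the order of growth of $G$? What is its Turing degree, and does this
depend on the universal machine?
\end{question}

The question can also be read as one about cones in the $K$-degrees. Barmpalias
and Liu \cite{BL26} study the set $Y_c(x)$ of reals $y$ with
$K(y\uhr n)\leq K(x\uhr n)+c$ for all $n$. They ask when the union of these sets
over $c$ is countable. If $x$ is $K$-trivial, then $|Y_c(x)|$ lies between
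$G(c-O_x(1))$ and $G(c+O_x(1))$. So Question~\ref{ques} asks for the size of the
smallest cones, one constant at a time.

There is an obstacle on each side. At a single length $n$, the strings with
$K(\sigma)\leq K(n)+b$ give rise to a semimeasure on the constants $b$. But this
semimeasure depends on $K(n)$, and $G$ is bounded only by a lower limit over $n$.
Taken at face value this costs two jumps, and we need an upper bound that costs
only one. For a lower bound on $L$, the natural reals to try begin with a long
run of zeros. An oracle machine can read off the length of that run, which
ruins the lowness constant.

\subsection{Main results}

Fix an optimal prefix-free oracle machine $U$. Let $K^x$ be the complexity given
by $U$ with oracle $x$, and put $K=K^\emptyset$ and $K'=K^{\emptyset'}$. We write
$f\asymp g$ if $f(b)=O(g(b))$ and $g(b)=O(f(b))$ for all sufficiently large $b$.

Our first result answers the first part of Question~\ref{ques}, for all three
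hierarchies.

\begin{theorem}\label{thm:count}
\[
G(b)\asymp L(b)\asymp G_C(b)\asymp 2^{b-K'(b)} .
\]
\end{theorem}

The proof also shows that a fixed positive proportion of the reals that are
$K$-trivial with a large constant $b$ are low for $K$ with the same constant.

The reals that we build for Theorem~\ref{thm:count} are finite sets. The next
result shows that the count does not drop if Turing equivalent reals are
identified.

\begin{proposition}\label{prop:degrees}
Let $G_T(b)$ be the number of Turing degrees that contain a c.e.\ set which is
$K$-trivial with constant $b$. Then $G_T(b)\asymp2^{b-K'(b)}$.
\end{proposition}

The rest of Question~\ref{ques} follows from the order of growth.

\begin{theorem}\label{thm:degree}
Every function $F:\omega\to\omega$ with $F\asymp G$ computes $\emptyset''$. For
every choice of $U$,
\[
G\equiv_T L\equiv_T\emptyset'' .
\]
\end{theorem}

Our method resembles that of Barmpalias and Liu \cite{BL26}. They maintain a Kraft
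function against the approximation of $K$. Whenever a new description destroys
some of their work, they pay for the repair out of the weight of that
description. They also bound the size of a cone by making many objects compete
for the descriptions available at one length. Here the competing objects are
the constants $b$. In the lower bound for $L$, the repairs for all constants are
charged to a single nondecreasing quantity.

Three ingredients come from earlier work. Reading a program for
$\emptyset'$ from the stage $n$ approximation of $\emptyset'$ is the basic device
in the theory of limit complexities of Muchnik and Vereshchagin; see
\cite{BMSV10}. Lemma~\ref{lem:limit} is a discrete form of a theorem of Bauwens
\cite{Bauwens15} on $2$-randomness, and can be deduced from it
(Remark~\ref{rem:bauwens}). We give a direct proof but do not claim the lemma as
new. Moving to the oracle on which $U$ has spent more weight is familiar from
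constructions of perfect sets of weak oracles \cite{BL11,Herbert13}. What is new
in our construction is that one oracle serves as a yardstick for all constants at
once.

The upper bounds are in Section~\ref{sec:upper} and the lower bounds are in
Section~\ref{sec:lower}, where Theorem~\ref{thm:count} and
Proposition~\ref{prop:degrees} are completed. Theorem~\ref{thm:degree} is proved
in Section~\ref{sec:degree}. Two cost estimates are postponed to
Section~\ref{sec:technical}.

\subsection{Summary of notations}
\ \\

\noindent\textbf{Strings.}
We identify sets with their characteristic sequences, and numbers with strings
through a fixed computable bijection. The set of strings of length $n$ is $2^n$.
The first $n$ bits of $x$ are $x\uhr n$, and $\sigma\preceq\tau$ means that
$\sigma$ is a prefix of $\tau$. For $b\in\omega$ let
\[
\Delta_{\leq b}:=\{\sigma:K(\sigma)\leq K(|\sigma|)+b\}.
\]

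\noindent\textbf{Computations.}
We use the convention that a computation halting within $s$ steps has a program
of length at most $s$ and oracle use at most $s$. The \emph{weight} of a
computation on program $q$ is $2^{-|q|}$, and $\wt D$ is the total weight of a
set $D$ of computations. We write $\emptyset'_s$ for the stage $s$ approximation
of $\emptyset'$.

\noindent\textbf{Big O.}
Constants in $O(\cdot)$ depend only on the universal machines, unless a subscript
says otherwise. For fixed $e$ we have $K'(b+e)=K'(b)+O_e(1)$. Hence
\begin{equation}\label{eq:shift}
2^{(b+e)-K'(b+e)}\asymp2^{b-K'(b)},
\end{equation}
and shifting $b$ by a constant is harmless. Also $K'(b)\leq b$ for all large $b$.

\noindent\textbf{Kraft functions and standard facts.}
We build a \emph{Kraft function} $\hat K$ by enumerating requests
$(\sigma,\ell)$, each with \emph{cost} $2^{-\ell}$. Then $\hat K(\sigma)$ is the
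least length requested for $\sigma$. If the total cost is finite, then
$K\leq\hat K+O_{\hat K}(1)$. Equivalently, every summable lower semicomputable
function $v\geq0$ satisfies $v(y)=O_v(2^{-K(y)})$. This is the \emph{coding
theorem}, and it relativizes. We also use \emph{symmetry of information},
\[
K(n,y)=K(n)+K(y\mid n,K(n))+O(1).
\]
Both facts can be found in \cite[Chapter~3]{DH10}.

\section{Smallness of the set of trivial reals}\label{sec:upper}

This section proves the two upper bounds.

\begin{proposition}\label{prop:upper}
$G(b)=O(2^{b-K'(b)})$ and $G_C(b)=O(2^{b-K'(b)})$.
\end{proposition}

\noindent\textbf{Observations.}
Finitely many distinct reals have distinct prefixes at every large length.
Therefore
\begin{equation}\label{eq:liminf}
G(b)\leq\liminf_n|2^n\cap\Delta_{\leq b}| .
\end{equation}
The strings of length $n$ have total mass $O(2^{-K(n)})$. So at a large length,
the constant $b$ takes a share of about $G(b)2^{-b}$ of this mass. The following
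lemma says that a share which is held at all large lengths is bounded by the
probability of $b$ relative to $\emptyset'$.

\begin{lemma}\label{lem:limit}
Let $w(n,b)\geq0$ be lower semicomputable with $\sum_{n,b}w(n,b)<\infty$. Then
for all $b$,
\[
\liminf_n 2^{K(n)}w(n,b)=O_w\big(2^{-K'(b)}\big).
\]
\end{lemma}

The proof is in Section~\ref{sec:prooflimit}. To apply the lemma we need the
following form of the counting theorem.

\begin{claim}\label{claim:count}
$|2^n\cap\Delta_{\leq b}|=O\big(2^{K(n)+b-K(n,b)}\big)$.
\end{claim}

\begin{proof}
Let $v(n,k):=2^{-k}\,|\{\sigma\in2^n:K(\sigma)\leq k\}|$. This function is lower
semicomputable, and
\[
\sum_{n,k}v(n,k)=\sum_\sigma\sum_{k\geq K(\sigma)}2^{-k}\leq2 .
\]
So $v(n,k)=O(2^{-K(n,k)})$. Given $n$ and $K(n)$, the numbers $b$ and $K(n)+b$
determine each other. By symmetry of information,
$K(n,K(n)+b)=K(n,b)+O(1)$. Now take $k=K(n)+b$.
\end{proof}

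\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Apply Lemma~\ref{lem:limit} to $w(n,b)=2^{-K(n,b)}$. Together with
Claim~\ref{claim:count} it gives
\[
\liminf_n|2^n\cap\Delta_{\leq b}|=O\big(2^{b-K'(b)}\big).
\]
The bound for $G$ follows by \eqref{eq:liminf}.

For plain complexity we group strings by the length of their descriptions. For
$b\leq\ell$ let
\[
\nu_\ell(b):=2^{-\ell}\,
\big|\{\sigma:C(\sigma)\leq\ell\text{ and }2^{\ell-b}\leq|\sigma|<2^{\ell-b+1}\}\big|,
\]
and let $\nu_\ell(b):=0$ for $b>\ell$. For fixed $\ell$ these sets of strings are
disjoint, so $\sum_b\nu_\ell(b)\leq2$. Thus Lemma~\ref{lem:limit} applies to
$w(\ell,b)=2^{-K(\ell)}\nu_\ell(b)$, and
\[
\liminf_\ell\nu_\ell(b)=O\big(2^{-K'(b)}\big).
\]
Fix $e$ with $C(n)\leq\lfloor\log_2n\rfloor+e$ for all $n\geq1$, and let $b\geq e$.
If $x$ is counted by $G_C(b-e)$, then $C(x\uhr n)\leq\ell$ for each of the
$2^{\ell-b}$ lengths $n\in[2^{\ell-b},2^{\ell-b+1})$. Any finitely many such reals
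have distinct prefixes at these lengths once $\ell$ is large. Hence
\[
2^{-b}G_C(b-e)\leq\liminf_\ell\nu_\ell(b),
\]
and \eqref{eq:shift} gives the bound for $G_C$.
\end{proof}

\section{Many reals with a small constant}\label{sec:lower}

This section proves the lower bounds. All of them use the same approximation of
$K'$.

Let $P_s$ be the finite set of pairs $(p,b)$ such that $|p|\leq b$ and $U$, with
oracle $\emptyset'_s$ and program $p$, outputs $b$ within $s$ steps. Put
$P_{-1}:=\emptyset$. A \emph{guess} is a triple $g=(p,b,t)$ with
$(p,b)\in P_t\setminus P_{t-1}$. It is \emph{alive at} $s\geq t$ if $(p,b)\in P_r$
for all $r\in[t,s]$. It is \emph{permanent} if it is alive at every $s\geq t$.
Its \emph{share} is $\lambda(g):=2^{-|p|}$. We order the guesses by $t$, and
lexicographically by $p$ for equal $t$. The following facts are immediate.

\begin{claim}\label{claim:guess}\
\begin{enumerate}
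\item The finite set of guesses alive at $s$ is computable from $s$. Their
programs are distinct and form a prefix-free set, so their shares sum to at most
$1$.
\item Each guess has finitely many predecessors.
\item If $K'(b)\leq b$, then there is a permanent guess $(p,b,t)$ with
$|p|=K'(b)$.
\end{enumerate}
\end{claim}

\subsection{Low for $K$ reals}\label{sec:low}

The main step is the following.

\begin{proposition}\label{prop:low}
There is a constant $e$ such that, whenever $K'(b)\leq b$, at least
$2^{b-K'(b)}$ finite sets are low for $K$ with constant $b+e$.
\end{proposition}

\noindent\textbf{Observations.}
A guess $(p,b,t)$ will look after $2^{b-|p|}$ oracles that agree up to some length
$N$. We must copy their computations, with $b$ bits added to each program. If $U$
spends weight $\delta$ on each oracle beyond $N$, copying costs $2^{-|p|}\delta$.

We cannot accept $\delta=1$, because the shares of all guesses together have
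infinite sum. Nor can we simply abandon the oracles whenever $\delta$ passes a
threshold, because $U$ can spend that much again on the next ones. Instead we
keep one \emph{reference set} $A$ for all guesses. A guess accepts about twice the
weight that $U$ has spent on $A$ beyond $N$. If $U$ spends more on one of its
oracles, that oracle becomes the new reference set. The weight on the reference
set never decreases, and every cost will be charged to its growth.

\medskip
\noindent\textbf{Definition of $\hat K$.}
We regard a computation of $U$ as a triple $(q,\sigma,\eta)$, where $q$ is the
program, $\sigma$ is the output, and $\eta$ is the oracle string up to the use.
For a set $B$, let $D_s(B)$ be the set of computations with $\eta\prec B$ that
halt within $s$ steps. Let $D_s(B,N)$ consist of those with $|\eta|>N$. Note that
$\wt D_s(B)\leq1$ and $D_s(B,s)=\emptyset$.

We maintain a finite set $A$, initially empty. Each living guess $g=(p,b,t)$ has
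a \emph{marker} $N(g)$ and a \emph{tolerance} $\varepsilon(g)$. The
\emph{candidates} of $g$ are the $2^{b-|p|}$ finite sets
\[
(A\uhr N(g))\,\tau\,0^\omega\qquad(\tau\in2^{b-|p|}).
\]
To \emph{initialize} $g$ at round $s$ is to set $N(g):=s$ and
$\varepsilon(g):=2^{-s}$. We say that $g$ is \emph{overdrawn} at round $s$ if one
of its candidates $B$ satisfies
\begin{equation}\label{eq:over}
\wt D_s(B,N(g))>2\wt D_s(A,N(g))+\varepsilon(g).
\end{equation}

Round $s$ has three steps.
\begin{enumerate}
\item Discard the guesses that are not alive at $s$. Initialize each guess
$(p,b,t)$ with $t=s$.
\item If some living guess is overdrawn, let $g$ be the first one, and let $B$ be
its first candidate satisfying \eqref{eq:over}. Then $g$ \emph{switches}: set
$A:=B$ and $N(g):=s$, leave $\varepsilon(g)$ unchanged, and initialize all living
guesses after $g$.
\item Let $A_s$ be the current value of $A$. Make the following requests, where
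$D_{-1}(A_{-1}):=\emptyset$.
\begin{enumerate}
\item For each $(q,\sigma,\eta)\in D_s(A_s)\setminus D_{s-1}(A_{s-1})$, request
$(\sigma,|q|)$.
\item For each living guess $g=(p,b,t)$, each candidate $B$ of $g$, and each
$(q,\sigma,\eta)\in D_s(B,N(g))$, request $(\sigma,|q|+b)$. Skip this request if
it was already made for the same guess, marker value, candidate and computation.
\end{enumerate}
\end{enumerate}
Each round is a finite effective procedure.

A \emph{period} of $g$ is a maximal interval of rounds at the end of each of which
$g$ is alive and $N(g)$ has the same value $N$. Its first round is $N$. Put
\[
W_s:=\wt D_s(A_s),\qquad W_{-1}:=0 .
\]

\begin{claim}\label{claim:basic}\
\begin{enumerate}
\item Throughout a period of $g$ with marker $N$, the string $A_s\uhr N$ is
constant. Hence so are the candidates of $g$.
\item At the end of each round, no living guess is overdrawn.
\item For every $s$,
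\[
\wt\big(D_{s-1}(A_{s-1})\setminus D_s(A_s)\big)\leq W_s-W_{s-1}.
\]
In particular $W_s$ is nondecreasing. If $g$ switches at round $s$, then also
$W_s-W_{s-1}\geq\varepsilon(g)$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) New guesses come last in the order and receive the largest marker. A switch
gives the largest marker to a final segment of the living guesses. So the markers
are always nondecreasing along the order. After the first round of a period of
$g$, any switch inside the period is made by a later guess. The marker of that
guess is at least $N$, so the switch preserves $A\uhr N$.

(2) This is clear if there is no switch. Suppose that $g$ switches at round $s$,
and let $N$ be its marker before the switch. Afterwards $g$ and all later guesses
have marker $s$, so the left side of \eqref{eq:over} is $0$ for them. An earlier
guess, with marker $N'\leq N$, was not overdrawn before the switch, and its
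candidates are unchanged. The switch keeps the computations on $A$ with use at
most $N$, and it increases the total weight of the others. So $\wt D_s(A,N')$
increases, and this guess is still not overdrawn.

(3) If there is no switch, then $D_{s-1}(A_{s-1})\subseteq D_s(A_s)$. Suppose that
$g$ switches, with marker $N$ before the switch, and let
$\delta:=\wt D_s(A_{s-1},N)$. The sets $D_s(A_{s-1})$ and $D_s(A_s)$ contain the
same computations with use at most $N$. So the computations that are lost have
weight at most $\delta$. By \eqref{eq:over},
\[
W_s\geq\wt D_s(A_{s-1})-\delta+\big(2\delta+\varepsilon(g)\big)
\geq W_{s-1}+\delta+\varepsilon(g).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cost}
The total cost of $\hat K$ is at most $7$.
\end{lemma}

The proof is in Section~\ref{sec:proofcost}.

\medskip
\noindent\textbf{Verification.}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
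We first show, by induction along the order, that each guess $g$ switches only
finitely often. The guess $g$ is initialized only at its birth and when one of its
finitely many predecessors switches. So it is initialized finitely often. After
the last initialization $\varepsilon(g)$ is fixed, and each further switch of $g$
raises $W_s$ by at least $\varepsilon(g)$. Since $W_s$ is nondecreasing and at most
$1$, there are finitely many such switches.

Now suppose $K'(b)\leq b$, and let $g=(p,b,t)$ be a permanent guess with
$|p|=K'(b)$. Then $g$ has a last period, which is infinite. Let $N$ be its marker
in this period, and let $B$ be one of its $2^{b-K'(b)}$ candidates. Given
$\sigma$, choose a computation $(q,\sigma,\eta)$ with $\eta\prec B$ and
$|q|=K^B(\sigma)$.

If $|\eta|\leq N$, then this computation belongs to $D_s(A_s)$ for all large $s$.
So $(\sigma,|q|)$ is requested in step (3a). If $|\eta|>N$, then it belongs to
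$D_s(B,N)$ for all large $s$. So $(\sigma,|q|+b)$ is requested in step (3b). In
both cases $\hat K(\sigma)\leq K^B(\sigma)+b$.

By Lemma~\ref{lem:cost} there is a constant $e$, independent of $b$ and $B$, with
$K\leq\hat K+e$. Thus $B$ is low for $K$ with constant $b+e$.
\end{proof}

\subsection{Plain complexity}

\begin{proposition}\label{prop:plain}
There is a constant $e$ such that $G_C(b+e)\geq2^{b-K'(b)}$ whenever
$K'(b)\leq b$.
\end{proposition}

\begin{proof}
Let $V$ be the optimal plain machine defining $C$. For a halting program $q$, let
$h(q)$ be the larger of its running time and the number $V(q)$. Let $\beta(t)$ be
the maximum of $h(q)$ over the halting programs of length at most $t$. Let
$\beta_n(t)$ be the same maximum over those that halt within $n$ steps. An empty
maximum is $0$.

Define a plain machine $M$ as follows. On input $z$, look for a guess $(p,b,t)$
alive at $|z|$ with $p\preceq z$ and $b\leq|z|$. By Claim~\ref{claim:guess} there
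is at most one. Write $z=p\tau q$ with $|\tau|=b-|p|$, and compute $n=V(q)$. Output
the first $n$ bits of $0^{\beta_n(t)}\tau0^\omega$.

Let $(p,b,t)$ be a permanent guess with $|p|=K'(b)$. For $\tau\in2^{b-|p|}$ put
$x_\tau:=0^{\beta(t)}\tau0^\omega$. These reals are distinct. If $n\leq\beta(t)$,
then $x_\tau\uhr n=0^n$, which has complexity at most $C(n)+O(1)$. If
$n>\beta(t)$, then $C(n)>t$ and $\beta_n(t)=\beta(t)$. Let $q$ be a shortest program
for $n$. The guess is alive at $|p\tau q|=b+C(n)$, so
$M(p\tau q)=x_\tau\uhr n$. In both cases
$C(x_\tau\uhr n)\leq C(n)+b+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
If $x$ is low for $K$ with constant $b$, then
\[
K(x\uhr n)\leq K^x(x\uhr n)+b\leq K(n)+b+O(1),
\]
where the last constant does not depend on $x$. So for some constant $e'$, every
real counted by $L(b)$ is counted by $G(b+e')$. By
Propositions~\ref{prop:low} and~\ref{prop:upper}, for all large $b$,
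\[
2^{b-K'(b)}\leq L(b+e)\leq G(b+e+e')=O\big(2^{(b+e+e')-K'(b+e+e')}\big).
\]
With \eqref{eq:shift}, this proves the statement for $G$ and $L$. For $G_C$, use
Propositions~\ref{prop:plain} and~\ref{prop:upper} in the same way.
\end{proof}

\subsection{Many c.e.\ degrees}

We use the Sacks splitting theorem \cite[Chapter~VII]{Soare87} in its uniform
form. From an index of a noncomputable c.e.\ set $X$, one can compute indices of
disjoint c.e.\ sets $X_0,X_1$ such that $X=X_0\cup X_1$ and neither part computes
$X$. Note that both parts are then noncomputable. Also $X_0\uhr n$ can be computed
from $X\uhr n$, by waiting until each element of $X$ below $n$ appears in one of
the parts.

\begin{proof}[Proof of Proposition~\ref{prop:degrees}]
The upper bound holds because $G_T\leq G$. For the lower bound, fix a
noncomputable c.e.\ $K$-trivial set $Z_0$ \cite{DHNS03}. Let $Z_{j+1}$ be the first
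part of the splitting of $Z_j$. Then $Z_0>_TZ_1>_T\cdots$, and $Z_j\uhr n$ is
computable from $Z_0\uhr n$ and $j$, uniformly.

Define a prefix-free machine as follows. It first reads a $U$-program for some
string $\alpha$, and puts $n:=|\alpha|$. It then reads the program $p$ of a guess
$(p,b,t)$ alive at $n$. Next it reads $b-|p|$ further bits, the binary digits of a
number $j$. Treating $\alpha$ as $Z_0\uhr n$, it computes and outputs the first $n$
bits of $Z_j\setminus[0,t)$. Its domain is prefix-free by Claim~\ref{claim:guess}.

Let $(p,b,t)$ be a permanent guess with $|p|=K'(b)$. For $j<2^{b-|p|}$ put
$X_j:=Z_j\setminus[0,t)$. These c.e.\ sets have distinct Turing degrees. If $n<t$,
then $X_j\uhr n=0^n$. If $n\geq t$, the machine shows that
\[
K(X_j\uhr n)\leq K(Z_0\uhr n)+b+O(1)\leq K(n)+b+O(1).
\]
So $G_T(b+O(1))\geq2^{b-K'(b)}$, and \eqref{eq:shift} completes the proof.
\end{proof}

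\section{Turing degree of the counting functions}\label{sec:degree}

We now prove Theorem~\ref{thm:degree}. By Theorem~\ref{thm:count}, the counting
functions determine $K'$ up to an additive constant. The next lemma combines two
standard arguments to show that this is enough.

\begin{lemma}\label{lem:jump}
Let $f:\omega\to\mathbb Z$ and $c\in\omega$ satisfy $|f(y)-K'(y)|\leq c$ for all
$y$. Then $f$ computes $\emptyset''$.
\end{lemma}

\begin{proof}
We first show that $f$ computes $\emptyset'$. For $d\in\omega$, consider the
$f$-computable tree
\[
T_d:=\{\sigma:f(\tau)\leq f(|\tau|)+d\text{ for all }\tau\preceq\sigma\}.
\]
Since $K'(\emptyset'\uhr n)\leq K'(n)+O(1)$, the real $\emptyset'$ is a path of
$T_d$ for some $d$. Every $\sigma\in T_d$ satisfies
$K'(\sigma)\leq K'(|\sigma|)+d+2c$. By the coding theorem relative to
$\emptyset'$,
\[
\sum_{\sigma\in2^n}2^{-K'(\sigma)}=O\big(2^{-K'(n)}\big).
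\]
So $T_d$ has $O(2^{d+2c})$ strings of each length, and therefore finitely many
paths. Each of these paths is isolated, hence computable from $f$.

Now fix an $\emptyset'$-computable enumeration of $\emptyset''$. Let $K'_s$ be the
nonincreasing approximation of $K'$ obtained by running $U$ for $s$ steps with the
true oracle $\emptyset'$. Given $n$, use $f$ and $\emptyset'$ to find a stage $s$
with
\[
K'_s(\sigma)\leq f(\sigma)+c\quad\text{for all }\sigma\in2^n .
\]
Suppose that some $i\leq n$ enters $\emptyset''$ at a stage $t>s$. Let $\sigma$ be
the first string of length $n$ with $K'_t(\sigma)\geq n$; it exists by counting.
The oracle $\emptyset'$ computes $\sigma$ from $i$ and $n$, so
$K'(\sigma)=O(\log n)$. On the other hand,
\[
n\leq K'_t(\sigma)\leq K'_s(\sigma)\leq f(\sigma)+c\leq K'(\sigma)+2c .
\]
This is impossible for large $n$. So for all large $n$, every element of
$\emptyset''\cap[0,n]$ has been enumerated by stage $s$. Thus $f$ computes
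$\emptyset''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $F\asymp G$. Then $F(b)\geq1$ for all large $b$. By Theorem~\ref{thm:count},
\[
f(b):=b-\lfloor\log_2\max\{F(b),1\}\rfloor
\]
differs from $K'(b)$ by a bounded amount. By Lemma~\ref{lem:jump}, $F$ computes
$\emptyset''$. In particular $G$ and $L$ do. Conversely, Barmpalias and Sterkenburg
\cite{BS11} proved that $G$ and $L$ are $\Delta^0_3$, that is, computable from
$\emptyset''$. No step depends on the choice of $U$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:count} also determines which effective lower bounds $G$
satisfies. Let $h$ be a positive $\emptyset'$-computable function. Then
$2^bh(b)=O(G(b))$ for large $b$ if and only if $\sum_bh(b)<\infty$. One direction
is the coding theorem relative to $\emptyset'$, and the other is
$\sum_b2^{-K'(b)}\leq1$. The bound of Downey, Miller and Yu is the case
$h(b)=(b+1)^{-2}$.
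\end{remark}

\section{Proof of technical results}\label{sec:technical}

\subsection{Shares held at all large lengths}\label{sec:prooflimit}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Put $m(n):=2^{-K(n)}$. Let $m_s$ and $w_s$ be computable nondecreasing rational
approximations of $m$ and $w$, each with a finite support computable from $s$.

Fix an effective list $(b_i,r_i,N_i)_{i\in\omega}$ of all triples with
$b_i,N_i\in\omega$ and $r_i$ a positive rational. The $i$th triple asserts that
$b_i$ holds the share $r_i$ at every length from $N_i$ on. We will grant each such
assertion in advance, for as long as $w$ is not too far behind it.

\medskip
\noindent\textbf{Definition of the payments.}
Write $a^+$ for $\max\{a,0\}$. The \emph{debt} of $i$ at round $s$ is
\[
d_s(i):=\sum_{n\geq N_i}\big(r_im_s(n)-w_s(n,b_i)\big)^+ .
\]
The $n$th term is at most $r_im(n)$. So by dominated convergence, $d_s(i)$ tends to
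\[
d(i):=\sum_{n\geq N_i}\big(r_im(n)-w(n,b_i)\big)^+ .
\]
Call round $s$ \emph{good for $i$} if $d_s(i)\leq2^{-i}$. For $n\geq N_i$ let
\[
u_i(n):=\sup\{r_im_s(n):s\text{ is good for }i\}.
\]
Let $u_i(n):=0$ if $n<N_i$ or if no round is good for $i$. Put
\[
v(n,b):=\sup\{u_i(n):b_i=b\}.
\]
The function $v$ is lower semicomputable.

\medskip
\noindent\textbf{Cost of the payments.}
We claim that for every $i$,
\begin{equation}\label{eq:debt}
\sum_n\big(u_i(n)-w(n,b_i)\big)^+\leq2^{-i}.
\end{equation}
This is trivial if no round is good for $i$. If there is a last good round $s$,
then $u_i(n)=r_im_s(n)$ for $n\geq N_i$. Since $w\geq w_s$, the sum is at most
$d_s(i)\leq2^{-i}$. If there are infinitely many good rounds, then
$u_i(n)=r_im(n)$ for $n\geq N_i$. The sum is then $d(i)$, which is the limit of
$d_s(i)$ along the good rounds. This proves \eqref{eq:debt}.

So all but $2^{-i}$ of the payment for $i$ is covered by $w$ itself. Since
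\[
v(n,b)\leq w(n,b)+\sum_{i:\,b_i=b}\big(u_i(n)-w(n,b)\big)^+ ,
\]
we get $\sum_{n,b}v(n,b)\leq\sum_{n,b}w(n,b)+2<\infty$. By the coding theorem there
is a constant $a$, depending on $w$, such that
\begin{equation}\label{eq:budget}
\sum_bv(n,b)\leq a\,m(n)\quad\text{for all }n .
\end{equation}

\medskip
\noindent\textbf{A semimeasure relative to $\emptyset'$.}
Call $i$ \emph{accepted} if $d(i)<2^{-i}$. This holds exactly when there is a
rational $\rho<2^{-i}$ with $d_s(i)\leq\rho$ for all large $s$. So the set of
accepted indices is $\Sigma^0_2$, and
\[
\mu(b):=\sup\{r_i:i\text{ is accepted and }b_i=b\}
\]
is lower semicomputable relative to $\emptyset'$. An empty supremum is $0$.

If $i$ is accepted, then all large rounds are good for $i$. Hence
$u_i(n)=r_im(n)$ for all $n\geq N_i$. Let $I$ be a finite set of accepted indices
whose $b_i$ are distinct, and take $n\geq\max_{i\in I}N_i$. At this length they
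all draw on the same budget, and \eqref{eq:budget} gives
\[
\sum_{i\in I}r_im(n)\leq\sum_bv(n,b)\leq a\,m(n).
\]
Thus $\sum_b\mu(b)\leq a$. By the coding theorem relative to $\emptyset'$,
$\mu(b)=O_w(2^{-K'(b)})$.

Finally, let $r$ be a positive rational below $\liminf_nw(n,b)/m(n)$. There is an
$N$ with $r\,m(n)\leq w(n,b)$ for all $n\geq N$. The index $i$ of $(b,r,N)$ has
$d(i)=0$, so it is accepted and $r\leq\mu(b)$. Hence
$\liminf_nw(n,b)/m(n)\leq\mu(b)$, as required.
\end{proof}

\begin{remark}\label{rem:bauwens}
Let $\mathbf t$ be a maximal integrable function on $2^\omega$ that is lower
semicomputable relative to $\emptyset'$. Bauwens \cite{Bauwens15} proved that
\[
\log_2\mathbf t(x)=\liminf_n\big(n+K(n)-K(x\uhr n)\big)+O(1).
\]
Suppose that $K(n,b)\leq K(n)+k$ for all large $n$. Then this formula gives
$\mathbf t(x)\geq2^{b-k-O(1)}$ for every $x$ extending $0^b1$. Integrating over
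these $x$ yields $K'(b)\leq k+O(1)$. Together with the coding theorem, this is a
second proof of Lemma~\ref{lem:limit}.
\end{remark}

\subsection{Cost of the Kraft function}\label{sec:proofcost}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
We use the notation of Section~\ref{sec:low}. Recall that $W_s$ is nondecreasing
and bounded by $1$.

\medskip
\noindent\textbf{Cost of step (3a).}
At round $s$ this step costs
\[
\wt\big(D_s(A_s)\setminus D_{s-1}(A_{s-1})\big)
=W_s-W_{s-1}+\wt\big(D_{s-1}(A_{s-1})\setminus D_s(A_s)\big).
\]
By Claim~\ref{claim:basic}(3), this is at most $2(W_s-W_{s-1})$. The total over all
rounds is at most $2$.

\medskip
\noindent\textbf{Cost of step (3b) in one period.}
Consider a period of $g=(p,b,t)$ with marker $N$. The tolerance $\varepsilon$ of $g$
is constant during the period. Let $s$ be a round in the period.

Every computation in $D_N(A_N)$ has use at most $N$, and $A_s\uhr N=A_N\uhr N$ by
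Claim~\ref{claim:basic}(1). So $D_N(A_N)$ is a subset of $D_s(A_s)$ that is disjoint
from $D_s(A_s,N)$. Hence
\[
\wt D_s(A_s,N)\leq W_s-W_N .
\]
By Claim~\ref{claim:basic}(2), every candidate $B$ of $g$ satisfies
\[
\wt D_s(B,N)\leq2(W_s-W_N)+\varepsilon .
\]
The candidates are fixed during the period, and $D_s(B,N)$ grows with $s$. So the
requests made for $B$ in this period up to round $s$ cost $2^{-b}\wt D_s(B,N)$.
There are $2^{b-|p|}$ candidates. Therefore the whole period costs at most
\begin{equation}\label{eq:period}
2\lambda(g)\sum_r(W_r-W_{r-1})+\lambda(g)\,\varepsilon ,
\end{equation}
where $r$ ranges over the rounds of the period after the first.

\medskip
\noindent\textbf{Sum over all periods.}
A given round $r$ belongs to at most one period of each guess, and that guess is
alive at $r$. The shares of the guesses alive at $r$ sum to at most $1$. So the
first terms of \eqref{eq:period} add up to at most
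$2\sum_r(W_r-W_{r-1})\leq2$.

For the second terms, there are two ways in which a period can begin at round $N$.
\begin{enumerate}
\item The guess is initialized at round $N$. Then $\varepsilon=2^{-N}$. All such
guesses are alive at $N$, so together they contribute at most $2^{-N}$. The sum
over $N$ is at most $2$.
\item The guess switches at round $N$. At most one guess does so, and
$\varepsilon\leq W_N-W_{N-1}$ by Claim~\ref{claim:basic}(3). The sum over $N$ is at
most $1$.
\end{enumerate}
The total cost of $\hat K$ is therefore at most $2+2+2+1=7$.
\end{proof}

\end{document}
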